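# Bumps and inversions: a short proof of Hohlweg's theorem on minimal elements of two-sided cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohlweg proved that the permutations of a given Robinson–Schensted shape with the fewest inversions are the longest elements of certain Young subgroups, and he described their tableaux. We prove this directly from the definition of row insertion. Every bump is an inversion, which gives the lower bound. Following the largest letter through the insertion gives the case of equality.

## 1. The theorem

Write $w\in S_n$ as a word $w_1\cdots w_n$, and let $\ell(w)$ be its number of inversions. Let $(P(w),Q(w))$ be its pair of Robinson–Schensted tableaux. For a partition $\lambda$ of $n$, the *two-sided cell* $\mathcal T^\lambda$ is the set of permutations whose tableaux have shape $\lambda$. Its elements with the fewest inversions form the set $\mathcal T^\lambda_{\min}$. The conjugate partition is denoted by $\lambda^t$.

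For a composition $c=(c_1,\dots,c_k)$ of $n$, let $\lambda(c)$ be its decreasing rearrangement. Let $\sigma_c$ be the longest element of the Young subgroup $S_{c_1}\times\dots\times S_{c_k}$. It is obtained by cutting $12\cdots n$ into blocks of lengths $c_1,\dots,c_k$ and reversing each block. For example, $\sigma_{(2,4,1)}=21\,6543\,7$.

A standard tableau is a *reading tableau* if every entry $j$ outside the top row lies exactly one row below $j-1$. For a standard tableau $T$, let $w_T$ be the permutation with $P(w_T)=Q(w_T)=T$.

**Theorem** (Hohlweg [5, Theorem 1.1]). *For every partition $\lambda$ of $n$,*
$$
\mathcal T^\lambda_{\min}=\{\sigma_c:\lambda(c)=\lambda^t\}=\{w_T: T\text{ is a reading tableau of shape }\lambda\}.
$$
*The minimum number of inversions is $b(\lambda)=\sum_{i\ge1}(i-1)\lambda_i$.*

### Previous proofs

Hohlweg's proof uses:

- the identification of the sets $\mathcal T^\lambda$ with Kazhdan–Lusztig cells;
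- Lusztig's $a$-function and Duflo involutions;
- Deodhar's criterion for the smoothness of Schubert varieties;
- the Lakshmibai–Sandhya pattern criterion.

He asked for a purely combinatorial proof. Han [4] gave one in 2005, using Viennot's shadow-line construction [8]. This is the simplest earlier proof that I know of. It is the combinatorial proof cited by Ayyer and Banerjee [1], who adapt it to nearly minimal permutations of two-column shape, and by Pahuja [6], who studied a matrix analogue in 2026. I have not seen Han's text, and my description of his method follows these two papers.

### What is new

The contribution is the proof in Section 2. It compares bumps with inversions at each insertion, and it settles the case of equality by tracking only the largest letter.

The shadow-line approach first needs Viennot's construction and the theorem that this construction reproduces row insertion. The proof below needs neither. It also does not use Greene's theorem, Knuth relations, the row bumping lemma, or the symmetry $P(w^{-1})=Q(w)$. Even the bijectivity of the correspondence serves only to define the symbol $w_T$. As a by-product, we get a description of $\ell(w)-b(\lambda)$ for every permutation (Section 3).

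Two ingredients are known. The numbers of bumps, and their expression as row numbers in $Q$, are studied by Dukes and Mullins [3]. The computation of the tableaux of $\sigma_c$ in Part 3 appears in [5, Proposition 3.1] and in Bóna and Smith [2, Lemma 2.4]. Everything we need about both is proved here.

## 2. The proof

### Notation

Number the rows of a tableau $0,1,2,\dots$ from the top. Then $b(\lambda)$ is the sum of the row numbers of the boxes of $\lambda$.

The *row sequence* of a standard tableau lists the rows containing $1,2,\dots,n$. It determines the tableau, since rows are increasing.

The *inversion code* $e=(e_1,\dots,e_n)$ of $w$ is given by
$$e_j=\#\{i<j: w_i>w_j\}.$$
Its sum is $\ell(w)$. It determines $w$ from right to left, since $w_j$ is the $(e_j+1)$-th largest letter not among $w_{j+1},\dots,w_n$.

Consider the sequences of length $n$ that start with $0$ and in which every later term is either $0$ or one more than its predecessor. Cutting before each $0$ shows that these are exactly the sequences
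$$
u(c)=(0,1,\dots,c_1-1,\;\;0,1,\dots,c_2-1,\;\;\dots,\;\;0,1,\dots,c_k-1),
$$
where $c$ is a composition of $n$. Directly from the definitions:

- the inversion code of $\sigma_c$ is $u(c)$;
- a standard tableau is a reading tableau if and only if its row sequence is some $u(c)$.

Finally, recall row insertion [7]. Start with the empty tableau. Step $j$ offers $w_j$ to row $0$. A letter $x$ offered to a row is appended to it if the row has no larger letter, and the step ends. Otherwise $x$ replaces the smallest larger letter, which is *bumped* and offered to the next row. The result of the $n$ steps is $P(w)$, and $Q(w)$ has the entry $j$ in the box created at step $j$.

Let $r_j$ be the row in which step $j$ ends, so that $r=(r_1,\dots,r_n)$ is the row sequence of $Q(w)$. Step $j$ puts a chain of letters
$$
w_j=x_0<x_1<\dots<x_{r_j}\tag{1}
$$
into rows $0,1,\dots,r_j$ respectively. The bumped letters are $x_1,\dots,x_{r_j}$, and each of them moves down exactly one row.

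### Part 1. Every $w\in\mathcal T^\lambda$ satisfies $\ell(w)\ge b(\lambda)$

The $r_j$ letters bumped at step $j$ precede $w_j$ in $w$. By (1), they are distinct and larger than $w_j$. Hence $r_j\le e_j$, and
$$
b(\lambda)=\sum_j r_j\le\sum_j e_j=\ell(w).\tag{2}
$$
Equality holds if and only if $r=e$, that is, if and only if *each step $j$ bumps every earlier letter larger than $w_j$*.

### Part 2. If equality holds, then $w=\sigma_c$ for some $c$

Let $m_j=\max(w_1,\dots,w_j)$. Under equality, $m_j$ is either $w_j$ or is bumped at step $j$. So it belongs to the chain (1), and it must be the last term. Thus
$$
\text{after step } j,\text{ the letter } m_j \text{ lies in row } r_j .
$$
If $m_j=w_j$, as happens for $j=1$, then $r_j=0$. Otherwise $m_j=m_{j-1}$ is bumped from row $r_{j-1}$, so $r_j=r_{j-1}+1$. Therefore $r=u(c)$ for some $c$. Since $e=r$, the permutation $w$ has inversion code $u(c)$, and so $w=\sigma_c$.

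### Part 3. Both $P(\sigma_c)$ and $Q(\sigma_c)$ have row sequence $u(c)$

Consider a block $s+h,\dots,s+2,s+1$ of $\sigma_c$. It is inserted at steps $s+1,\dots,s+h$. The letters of earlier blocks are smaller than all its letters, so none of them is bumped during these steps.

We claim that once $i$ letters of the block have been inserted, they stand at the ends of rows $0,\dots,i-1$, one in each row, increasing downwards. Indeed, the first letter is appended to row $0$. If the claim holds for some $i<h$, the next letter is smaller than these $i$ letters. It bumps the one in row $0$, which bumps the one in row $1$, and so on, until the last is appended to row $i$. This proves the claim.

Hence, for $0\le i<h$, step $s+i+1$ ends in row $i$. When the block is finished, the letter $s+i+1$ also lies in row $i$, and later blocks do not move it. So both tableaux have row sequence $u(c)$.

### Conclusion

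By Part 3, $P(\sigma_c)$ and $Q(\sigma_c)$ are the same tableau $T_c$. Its row $i$ has one entry for each part of $c$ larger than $i$, so its shape is $\lambda(c)^t$. Thus $\sigma_c\in\mathcal T^\lambda$ exactly when $\lambda(c)=\lambda^t$, for instance when $c=\lambda^t$.

Each $\sigma_c$ has $r=u(c)=e$, so it attains equality in (2). By Part 1, the minimum of $\ell$ on $\mathcal T^\lambda$ is therefore $b(\lambda)$. By Part 2, only permutations of the form $\sigma_c$ attain it. This is the first equality of the theorem.

The reading tableaux are the standard tableaux whose row sequence is some $u(c)$, so they are exactly the $T_c$. Since $w_{T_c}=\sigma_c$, the second equality follows. $\qquad\blacksquare$

## 3. Two consequences

### The excess over the minimum

In Part 1, the difference $e_j-r_j$ counts the earlier letters larger than $w_j$ that step $j$ leaves in place. Summing over $j$ gives, for every $w\in\mathcal T^\lambda$,
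$$
\ell(w)-b(\lambda)=\#\{(i,j): i<j,\ w_i>w_j,\ w_i\text{ is not bumped at step }j\}.
$$

For example, take $w=632541$, which Hohlweg gives as an obstacle to a proof by Knuth relations. Its shape is $\lambda=(2,2,1,1)$, and
$$
e=(0,1,2,1,2,5),\qquad r=(0,1,2,0,1,3).
$$
So $\ell(w)=11$ and $b(\lambda)=7$. The excess is $4$ because the letter $6$ stays in place when $5$ and $4$ are inserted, and the letters $5$ and $4$ stay in place when $1$ is inserted.

### Maximal elements

The set $\mathcal T^\lambda_{\max}$ of elements with the most inversions is obtained from the theorem as in [5]. Let $w_0=n\cdots21$, so that $ww_0$ is $w$ read backwards and $\ell(ww_0)=\binom n2-\ell(w)$. Schensted [7] proved that $P(ww_0)$ is the transpose of $P(w)$. Hence
$$
\mathcal T^\lambda_{\max}=\mathcal T^{\lambda^t}_{\min}\,w_0=\{\sigma_cw_0:\lambda(c)=\lambda\}=\{w_0\sigma_c:\lambda(c)=\lambda\}.
$$
The last equality holds because $w_0\,\sigma_{(c_1,\dots,c_k)}\,w_0=\sigma_{(c_k,\dots,c_1)}$.

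## References

1. A. Ayyer and N. Banerjee, *The number of inversions of permutations with fixed shape*, Enumer. Combin. Appl. 2:4 (2022), Article S4PP1; arXiv:1712.10122.
2. M. Bóna and R. Smith, *An involution on involutions and a generalization of layered permutations*, arXiv:1605.06158.
3. M. Dukes and A. Mullins, *A bump statistic on permutations resulting from the Robinson–Schensted correspondence*, arXiv:2311.12215.
4. G.-N. Han, article of 2005 giving a combinatorial proof of Hohlweg's theorem, as cited by Ayyer and Banerjee (their reference Han05) and by Pahuja (reference 2 there).
5. C. Hohlweg, *Minimal and maximal elements in two-sided cells of $S_n$ and Robinson–Schensted correspondence*, Discrete Math. 304 (2005), 79–87; arXiv:math/0304059.
6. N. Pahuja, *Minimal inversions in integer matrices of fixed RSK shape*, arXiv:2602.14931.
7. C. Schensted, *Longest increasing and decreasing subsequences*, Canad. J. Math. 13 (1961), 179–191.
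8. G. Viennot, *Une forme géométrique de la correspondance de Robinson–Schensted*, in *Combinatoire et représentation du groupe symétrique*, Lecture Notes in Math. 579, Springer, 1977, 29–58.
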